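\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\newtheorem{corollaryABC}[theoremABC]{Corollary}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbi}{{\bf i}}
\newcommand{\bbj}{{\bf j}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\lcm}{lcm}

\title{The $SU(2)$-abelian graph manifolds with non-zero Thurston norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A 3-manifold is $SU(2)$-abelian if every $SU(2)$ representation of its fundamental group has abelian image. We show that exactly two closed orientable graph manifolds with non-zero Thurston norm are $SU(2)$-abelian. Both fiber over the circle with fiber of genus two. It follows that in every genus $g\ge 2$ some mapping class fixes no irreducible point of the $SU(2)$ character variety.
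\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Overview}
A basic problem about 3-manifold groups is to decide which of them have no irreducible $SU(2)$ representation. When the first Betti number is positive, instanton homology produces irreducible representations into $SO(3)$, but it produces them on a non-trivial bundle, and these do not lift to $SU(2)$. One is left with the question of whether an irreducible 3-manifold whose Thurston norm is not identically zero must also have an irreducible representation on the trivial bundle.

Theorems~\ref{thmA} and~\ref{thmB} answer this question completely for graph manifolds, with no restriction on the number of JSJ tori or on the base orbifolds. There are two exceptions, and no others.

\subsection*{Statement of results}
Throughout, a \emph{graph manifold} is closed, connected, orientable and irreducible, and all of its JSJ pieces are Seifert fibered.

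Let $A$ and $B$ be the Seifert fibered spaces over the disk with two exceptional fibers, regular fiber $h$, and fundamental groups
\begin{equation}\label{AB}
\begin{aligned}
\pi_1(A)&=\langle \mu,x,y,h \mid \mu xy=x^3=y^3=h\rangle, & \lambda&=h\mu^{-3},\\
\pi_1(B)&=\langle \mu,x,y,h \mid \mu xy=x^2=y^4=h\rangle, & \lambda&=h\mu^{-4}.
\end{aligned}
\end{equation}
In each case $\mu,\lambda$ is a basis of the peripheral subgroup. These manifolds are the once-punctured torus bundles whose monodromies have order three and four, and $\lambda$ bounds the fiber. Let $F$ denote the once-punctured torus, and give $\partial(F\times S^1)$ the basis $\mu=\{\mathrm{pt}\}\times S^1$, $\lambda=\partial F$. Define
$$Y_1=B\cup A,\qquad Y_2=B\cup (F\times S^1),$$
where both gluings match $\mu$ with $\mu$ and $\lambda$ with $\lambda$. Their first homology groups are $\ZZ\oplus\ZZ/6$ and $\ZZ^3\oplus \ZZ/2$.

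\begin{theoremABC}\label{thmA}
The manifolds $Y_1$ and $Y_2$ are $SU(2)$-abelian. Each fibers over the circle with fiber of genus two, and so has non-zero Thurston norm.
\end{theoremABC}

\begin{theoremABC}\label{thmB}
Let $Y$ be a graph manifold whose Thurston norm is not identically zero. If $Y$ is not homeomorphic to $Y_1$ or $Y_2$, then $\pi_1(Y)$ has an irreducible $SU(2)$ representation.
\end{theoremABC}

\begin{corollaryABC}\label{corC}
For every $g\ge2$ there is an orientation-preserving mapping class of the closed surface of genus $g$ which fixes no conjugacy class of irreducible $SU(2)$ representations.
\end{corollaryABC}

The hypothesis on the norm is needed for finiteness; see Example~\ref{normzero}. We make no claim about manifolds with a hyperbolic JSJ piece.

\subsection*{Some context/history}
Whether every homology sphere other than $S^3$ has an irreducible $SU(2)$ representation is Problem~3.105(A) of Kirby's list~\cite{Kirby}. For manifolds with $b_1>0$, the general existence theorem is due to Kronheimer and Mrowka~\cite{KM}: if $Y$ is irreducible and $w\in H^2(Y;\ZZ/2)$ is non-zero on some oriented surface, then $w$ is the second Stiefel--Whitney class of an $SO(3)$ representation. The condition on $w$ keeps abelian representations out of their argument. Theorem~\ref{thmA} shows that, even for surface bundles of higher genus, there is no corresponding existence theorem for irreducible representations with $w=0$.

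Motegi~\cite{Motegi} constructed $SU(2)$-abelian graph manifolds by gluing two torus knot exteriors. The closest earlier results to ours are two classifications. Sivek and Zentner~\cite{SZ} treated the geometric manifolds which are not hyperbolic. Their examples with $b_1>0$ are $S^1\times S^2$ and certain torus bundles, and these have vanishing Thurston norm. Bascap\`e~\cite{Bas} treated graph manifolds which are rational homology spheres and have a single JSJ torus. Neither classification covers non-geometric manifolds with $b_1>0$.

Our tools are classical. We compare the boundary holonomies of the pieces in the pillowcase, as in~\cite{Klassen,Motegi,Zentner,Bas}, and we bend representations along tori. The arcs of representations in Section~\ref{arcs} are of the kind found by Klassen~\cite{Klassen} for torus knots. No gauge theory is used.

\subsection*{Organization}
Section~\ref{prelim} sets up the gluing constructions and the decomposition into pieces. Section~\ref{arcs} constructs arcs of irreducible representations and proves Theorem~\ref{thmA}. Section~\ref{twoends} determines when a union of $B$ with one of three model manifolds is $SU(2)$-abelian. Sections~\ref{graph} and~\ref{live} reduce a general graph manifold to these unions, and Section~\ref{proofB} completes the proof of Theorem~\ref{thmB}. Section~\ref{context} contains the proof of Corollary~\ref{corC} and the examples with vanishing norm.

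\section{Preliminaries}\label{prelim}

\subsection{Representations and characters}
We regard $SU(2)$ as the unit quaternions. A \emph{representation} of a space is a homomorphism from its fundamental group to $SU(2)$. It is \emph{irreducible} if its image is non-abelian and \emph{central} if its image lies in $\{\pm1\}$. The centralizer of a non-central element is a circle. An element is \emph{traceless} if its real part is zero.

A \emph{character} is a representation with values in $\{e^{\theta\bbi}\}$. Conjugation by $\bbj$ inverts characters. A real cohomology class $\psi$ determines the character $e^{\psi\bbi}$. We often write the same letter for a loop and for its image under a representation. The geometric intersection number of two slopes on a torus is denoted by $\Delta(\cdot,\cdot)$.

Suppose that a manifold is cut along disjoint tori, and that we are given representations of the resulting components whose restrictions to the two copies of each torus are conjugate. By the Seifert--Van Kampen theorem they can be assembled, after conjugation, into a representation of the whole manifold. It is irreducible as soon as one of the given representations is.

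\begin{lemma}[Bending]\label{bend}
Let $Y$ be $SU(2)$-abelian and let $T\subset Y$ be a torus.
\begin{enumerate}
\item If $T$ separates $Y$, then its two sides do not carry non-central representations with the same central restriction to $T$.
\item If $T$ is non-separating, then every character of $Y\setminus T$ whose restrictions to the two copies of $T$ are mutually inverse is central.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), conjugate one representation so that the two images do not commute, and glue. In (2), send the stable letter to $\bbj$, which commutes with no non-central $e^{\theta\bbi}$.
\end{proof}

\subsection{Knot manifolds and pinching}
A \emph{knot manifold} $M$ is a compact connected orientable 3-manifold with torus boundary. By duality, the image of $H^1(M;\RR)$ in $H^1(\partial M;\RR)$ is a line. The slope $\lambda_M$ annihilated by this line is the \emph{rational longitude}. Moreover $b_1(M)\geq 2$ if and only if some non-zero class vanishes on $\partial M$. We use two standard facts.
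\begin{enumerate}
\item[(F1)] Let $\phi\in H^1(M;\RR)$ be non-zero on $\partial M$. Every character of $\partial M$ which kills $\lambda_M$ is the restriction of some $e^{s\phi\bbi}$. Hence every representation of $\partial M$ which kills $\lambda_M$ extends to $M$.
\item[(F2)] Suppose that $\phi$ generates $H^1(M;\ZZ)\cong\ZZ$ and that $\phi(\pi_1\partial M)=m\ZZ$. Then $m\lambda_M$ generates the kernel of $H_1(\partial M)\to H_1(M)$. Hence a character of $\partial M$ extends to a character of $M$ if and only if it kills $m\lambda_M$.
\end{enumerate}

To \emph{pinch} a knot manifold $M\subset Y$ is to replace it by the solid torus with meridian $\lambda_M$. An irreducible representation of the pinched manifold is irreducible on $Y\setminus M$, and it extends over $M$ by (F1). Therefore \emph{pinching preserves the property of being $SU(2)$-abelian}.

\subsection{Pieces}\label{pieces}
We need the following part of the classification of Sivek and Zentner.

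\begin{theorem}[\cite{SZ}]\label{SZthm}
The base orbifold of a closed orientable $SU(2)$-abelian Seifert fibered space is not hyperbolic. If it is a sphere with exactly three cone points, then it is $S^2(3,3,3)$ or $S^2(2,4,4)$.
\end{theorem}

A \emph{piece} is a Seifert fibered space over a sphere with exactly three special points, each a hole or a cone point, and at least one a hole. Its fundamental group is generated by the central fiber $h$ and elements $c_1,c_2,c_3$ with $c_1c_2c_3=1$. A cone point of order $p\ge 2$ imposes a relation $c_j^p=h^a$ with $\gcd(a,p)=1$. At a hole, $h,c_j$ is a basis for the boundary torus. When convenient we view a cone point as a hole filled by a solid torus. A piece with only one hole is a \emph{leaf}.

Let $Y$ be a graph manifold with non-zero Thurston norm. If $Y$ is Seifert fibered, then its base is hyperbolic, and Theorem~\ref{SZthm} gives an irreducible representation. Otherwise, cut $Y$ along its JSJ tori and then along further vertical tori, as follows. First split off M\"obius bands from the non-orientable bases, and fiber the twisted $I$-bundles over the Klein bottle that lie above them over $D^2(2,2)$. Then subdivide the remaining orientable bases. This decomposes $Y$ into pieces.

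We call the tori used the \emph{cutting tori}, and we consider the dual graph of this decomposition. A \emph{branch} is a side of a separating cutting torus whose dual graph is a tree.

The norm of a class $\phi$ is the sum of $|\phi(h)\chi(\text{base})|$ over the JSJ pieces~\cite{EN}. Thus some class $\phi\in H^1(Y;\ZZ)$ is non-zero on the fiber of some piece. This is the only further use we make of the norm.

\begin{definition}
Given a class $\phi$, a torus or piece is \emph{live} if $\phi$ is non-zero on it. A live piece is \emph{horizontal} if $\phi(h)\ne0$ and \emph{vertical} if $\phi(h)=0$.
\end{definition}

\begin{lemma}\label{liveleaf}
A branch with live boundary contains a horizontal leaf, joined to the boundary by a path of live pieces and live tori.
\end{lemma}
\begin{proof}
All boundary tori of a horizontal piece are live. In a vertical piece, $\phi(c_j)=0$ at each cone point and $\sum\phi(c_j)=0$, so at least two boundary tori are live. We can therefore walk inwards through live tori until we reach a leaf, and a live leaf is horizontal.
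\end{proof}

\section{Arcs of irreducible representations}\label{arcs}

\subsection{Opening a leaf}
By an \emph{affine path} of characters we mean a path $\eta_t=\eta_0e^{t\kappa\bbi}$, $0\le t\le \ell$, where $\kappa$ is a real class.

\begin{lemma}\label{open}
Let $D$ be a branch with $b_1(D)=1$. There is an affine path $\eta_t$, $0\le t\le\ell$, of characters of $\partial D$, with $\eta_t(\lambda_D)=e^{\pm t\bbi}$, such that $\eta_0$ and $\eta_\ell$ extend to characters of $D$, and $\eta_t$ extends to an irreducible representation for $0<t<\ell$. If $D$ is a leaf and $\lambda_D$ has order $m$ in $H_1(D)$, then one can take $\ell\geq 2\pi/m$.
\end{lemma}

\begin{proof}
Let $\phi$ generate $H^1(D;\ZZ)$. Suppose first that $D$ is a leaf, and normalize $\phi(h)=N>0$. Let $c_1,c_2$ correspond to the cone points. The character $e^{\pi\phi\bbi/N}$ sends $h$ to $-1$ and sends $c_1,c_2$ to non-central elements $e^{\theta_1\bbi},e^{\theta_2\bbi}$, with $\theta_j\in\frac{\pi}{N}\ZZ$. Keeping $h=-1$, we may move $c_1$ and $c_2$ independently in their conjugacy classes.

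To see which products occur, we may change signs, swap the two elements, and invert both, so that $0<|\theta_2|\le\theta_1\le\pi/2$. If $\gamma$ is the angle between the two axes, then
\begin{equation}\label{cosine}
\Real(c_1c_2)=\cos\theta_1\cos\theta_2-\sin\theta_1\sin\theta_2\cos\gamma .
\end{equation}
So for every $\vartheta$ strictly between $\theta_1+\theta_2$ and $\theta_1-\theta_2$, the element $e^{\vartheta\bbi}$ is the product of a non-commuting pair. At both endpoints it is the product of a pair in $\{e^{\theta\bbi}\}$. This interval has length $2|\theta_2|\ge 2\pi/N$. By (F2) we have $\Delta(h,\lambda_D)=N/m$, so the angle of $\lambda_D$ moves through an interval of length at least $2\pi/m$, starting from $0$.

In general, choose a horizontal leaf $L\subset D$ by Lemma~\ref{liveleaf}, suppose $L\neq D$, and set $W=D\setminus L$. The image $\Lambda$ of $H^1(W;\RR)$ in $H^1(\partial L;\RR)\oplus H^1(\partial D;\RR)$ is Lagrangian and contains $(\phi,\phi)$. Suppose it contained some $(0,\psi)\neq0$. Then $\psi$ would be a multiple of $\phi$, so $(\phi,0)\in\Lambda$. This would give a non-zero class on $D$ vanishing on $\partial D$, contrary to $b_1(D)=1$. So $\Lambda$ is the graph of an isomorphism, and this isomorphism matches the two restrictions of $\phi$.

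It follows that the direction $\kappa$ of the path on $\partial L$ extends to $W$, with $\kappa(\lambda_D)\ne0$. The path on $\partial L$ starts at some $e^{s\phi\bbi}$. Extend it over $W$ by $e^{(s\phi+t\kappa)\bbi}$, and rescale $t$.
\end{proof}

\subsection{The arcs of $A$ and $B$}
Given a peripheral basis $\mu,\lambda$, write $[a,u]$ for the character
$$\mu\mapsto e^{\pi a\bbi},\qquad \lambda\mapsto e^{-2\pi u\bbi}.$$
Both $A$ and $B$ carry an integral class $\phi$ with $\phi(\mu)=1$. Multiplying a representation by $(-1)^\phi$ replaces $[a,u]$ with $[a+1,u]$, so for these manifolds only $a$ modulo $1$ matters.

\begin{lemma}\label{ABarcs}
Up to conjugacy, and with $a$ taken modulo $1$, the boundary restrictions of the irreducible representations of $A$ and $B$ are exactly
$$A:\ \bigl[\tfrac{2u}{3},\,u\bigr],\qquad\qquad B:\ \bigl[\tfrac14+\tfrac u2,\,u\bigr],\qquad\qquad 0<u<1 .$$
In particular $\lambda\ne1$ and $\mu\neq\pm 1$ for all of them. Taking $u=\frac12$, the manifold $B$ has an irreducible representation with $\lambda=-1$ and $\mu$ traceless.
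\end{lemma}
\begin{proof}
In an irreducible representation $h=\pm1$, and $x,y$ do not commute.

For $A$, multiply by $(-1)^\phi$ if necessary so that $h=1$. Then $x$ and $y$ are conjugate to $e^{2\pi\bbi/3}$. By~\eqref{cosine}, $\mu$ is conjugate to $e^{\alpha\bbi}$, where $\alpha$ takes exactly the values in $(0,2\pi/3)$. Here $\lambda=e^{-3\alpha\bbi}$.

For $B$, the relation $x^2=h$ forces $h=-1$ and $\Real x=0$. Then $\Real y=\pm1/\sqrt2$, and by~\eqref{cosine} the angle $\alpha$ takes exactly the values in $(\pi/4,3\pi/4)$. Here $\lambda=e^{-(4\alpha-\pi)\bbi}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}
The punctured torus fibers on the two sides of $Y_1$, or of $Y_2$, have common boundary $\lambda$. They fit together to give a fibration with fiber of genus two.

Since $\lambda$ is null-homologous in $A$ and in $B$, Lemma~\ref{ABarcs} shows that a representation of either one is abelian if and only if $\lambda=1$. We also note:
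\begin{equation}\label{Bcentral}
\text{a representation of $B$ with $\mu=\pm1$ is central.}
\end{equation}
Indeed, such a representation is abelian by Lemma~\ref{ABarcs}. So $\lambda=1$ and $h=1$, whence $x=\pm1$ and $y=\pm1$.

Consider a representation of $Y_1$. If $\lambda\ne1$, then it is irreducible on both sides, so both fibers $\mu^3\lambda$ and $\mu^4\lambda$ are central. Then $\mu$ is central, contradicting Lemma~\ref{ABarcs}. So $\lambda=1$ and both sides are abelian. If $\mu$ is non-central, the whole image lies in its centralizer. If $\mu$ is central, then so is $B$, by~\eqref{Bcentral}. In both cases the image is abelian.

Consider a representation of $Y_2$. Write $\pi_1(F)=\langle f,g\rangle$, with $\lambda=[f,g]$. If $\mu$ is non-central, then $f$ and $g$ lie in its centralizer. So $\lambda=1$ and $B$ is abelian, and the whole image lies in that centralizer. If $\mu$ is central, then $B$ is central by~\eqref{Bcentral}. So $[f,g]=1$, and again the image is abelian. \qed

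\section{Gluing $B$ to three model manifolds}\label{twoends}

\subsection{The manifolds $C$}\label{Csec}
Let $H=H_1(T^2)$, and let $h\in H$ be primitive. Remove from $T^2\times[0,1]$ a neighborhood of a curve in $T^2\times\{\frac12\}$ representing $h$. The result $Q_h$ is a pair of pants times a circle, with fiber $h$. Give the new boundary torus the basis consisting of $\mu=h$ and the meridian $\lambda$ of the removed curve.

For every character $\xi$ of $H$ and every $z=e^{\beta\bbi}$, there is a character of $Q_h$ with $\mu=\xi(h)$ and $\lambda=z$, which restricts to $\xi$ on $T^2\times\{0\}$ and to
\begin{equation}\label{jump}
\xi'(\gamma)=\xi(\gamma)\,z^{\,h\cdot\gamma}
\end{equation}
on $T^2\times\{1\}$. Here $h\cdot\gamma$ is the intersection pairing, suitably oriented.

Choose a basis $m,l$ of $H$. Let $k$ be an even integer, and let $h=qm+el$ with $q\ne0$, so that $h\cdot l=q$ and $h\cdot m=-e$. Define $C=C(k,h)$ by gluing the two ends of $Q_h$ with the monodromy $\Phi(m)=m+kl$, $\Phi(l)=l$. A representation of $Q_h$ extends to $C$ when its end restrictions $\xi,\xi'$ are such that $\xi'$ is conjugate to $\xi\circ\Phi$. Note that $C(0,h)=F\times S^1$, with the basis $\mu,\lambda$ of the introduction.

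\begin{lemma}\label{Carcs}
Let $\kappa$ be the integer $-kq^2/2$.
\begin{enumerate}
\item For every $u\in\RR$, the character $[\kappa u,u]$ extends to a representation of $C$.
\item If $\kappa$ is even, then every representation of $\partial C$ with $\mu=1$ extends to $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), put $\beta=-2\pi u$, and define
$$\xi(l)=\exp\bigl(-\tfrac{q\beta}{2}\bbi\bigr),\qquad \xi(m)=\exp\bigl((\tfrac{e\beta}{2}+\tfrac{kq\beta}{4})\bbi\bigr).$$
Equation~\eqref{jump} gives $\xi'=(\xi\circ\Phi)^{-1}$, which is conjugate to $\xi\circ\Phi$. Moreover $\xi(h)=\exp(\frac{kq^2\beta}{4}\bbi)=e^{\pi\kappa u\bbi}$.

For (2), send $h$ to $1$. Send the two boundary curves of the pair of pants on $T^2\times\{0,1\}$ to traceless elements. Their product can be any prescribed element, so $\lambda$ is arbitrary. Both end restrictions are conjugate to one character $\xi$ of order four with $\xi(h)=1$, and $\xi(l)=\bbi^{\pm q}$. Since $k$ is even and $4\mid kq^2$, we have $4\mid kq$. Hence $\xi\circ\Phi=\xi$.
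\end{proof}

\subsection{The $SU(2)$-abelian gluings}

\begin{proposition}\label{gluing}
Let $E$ be $A$, $B$ or some $C(k,h)$. Let $Z=B\cup E$, where the gluing matches the two slopes $\lambda$, and suppose that $Z$ is $SU(2)$-abelian. Then either $E=A$ and $Z\cong Y_1$, or $E=C(0,h)$ and $Z\cong Y_2$. In both cases the two slopes $\mu$ are matched.

Moreover, in the basis of $E$ there are affine functions $a_B,a_E\colon[0,1]\to\RR$ with the following properties. For $0<u<1$, the character $[a_E(u),u]$ extends to $E$, and $[a,u]$ extends irreducibly to $B$ whenever $a\equiv a_B(u)\bmod 1$. The difference $a_B-a_E$ takes no integer value on the closed interval $[0,1]$.
\end{proposition}

\begin{proof}
The involution $-1$ of $\partial B$ extends over $B$. So we may assume that $\mu_B=\mu\lambda^j$ and $\lambda_B=\lambda^{\pm1}$, where $\mu,\lambda$ is the basis of $E$. In this basis the arc of $B$ becomes
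$$a_B(u)=\tfrac14+(\tfrac12+2j)u\qquad\text{or}\qquad a_B(u)=\tfrac34+(-\tfrac12+2j)u,$$
according to the sign. If $[a_E(u),u]$ extends to $E$ for all $u\in(0,1)$, then $a_B-a_E$ must avoid the integers on $(0,1)$, since otherwise we could glue. For $a_E(0)=0$ this says that the slope of $a_B-a_E$ lies in $[-\frac14,\frac34]$ in the first case, and in $[-\frac34,\frac14]$ in the second.

If $E=B$, both sides have an irreducible representation with $\lambda=-1$ and $\mu$ traceless, which is a contradiction.

If $E=A$, take $a_E=2u/3$. The slope is $2j-\frac16$ in the first case, which forces $j=0$. It is $2j-\frac76$ in the second case, which is impossible. So $Z=Y_1$, and $a_B-a_E=\frac14-\frac u6$ has no integer value on $[0,1]$.

If $E=C(k,h)$, take $a_E=\kappa u$. The slope is $\pm\frac12+2j-\kappa$, and in both cases this forces $\kappa=2j$. Suppose $j\ne0$. Then $a_B$ has slope at least $\frac32$ in absolute value, so it takes an integer value on $(0,1)$. Thus $B$ has an irreducible representation with $\mu=1$, and this extends to $C$ by Lemma~\ref{Carcs}(2), a contradiction. So $j=\kappa=k=0$. The orientations of $F$ and $S^1$ can be reversed independently, so $Z\cong Y_2$. Finally, $a_B-a_E$ has image $[\frac14,\frac34]$.
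\end{proof}

\section{The dual graph}\label{graph}

From now until the end of Section~\ref{proofB}, $Y$ is an $SU(2)$-abelian graph manifold with non-zero Thurston norm, decomposed as in Section~\ref{pieces}. The group $\pi_1(Y)$ maps onto the fundamental group of the dual graph, and a free group of rank two has irreducible representations. So the dual graph is a tree or has exactly one cycle.

\subsection{The tree case}

\begin{proposition}\label{tree}
If the dual graph is a tree, then $b_1(Y)=1$.
\end{proposition}
\begin{proof}
Suppose $b_1(Y)\ge2$. For each cutting torus $T$, the image of $H^1(Y;\RR)$ in $H^1(T;\RR)$ has dimension at most one. So some side of $T$ carries a non-zero class vanishing on $T$. By Lemma~\ref{bend}(1), only one side does. Orient the edge of $T$ towards that side, and let $P$ be a sink of the oriented tree.

The components $M_j$ of $Y\setminus P$ have $b_1=1$. Hence $H^1(Y;\RR)$ is the space of classes on $P$ which kill all the $\lambda_{M_j}$. If none of these slopes is the fiber $h$, such a class is determined by its value on $h$. If exactly $s\geq1$ of them are $h$, the space has dimension $s-1$. So $s=3$. Now send $h$ to $1$, send $c_1,c_2$ to non-commuting elements, and extend by (F1). This is an irreducible representation, a contradiction.
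\end{proof}

\subsection{The cycle case}
Suppose the dual graph has a cycle, with pieces $P_1,\dots,P_r$ and fibers $h_1,\dots,h_r$. Let $\tau\in H^1(Y;\ZZ)$ be the class dual to a torus on the cycle. It vanishes on every piece. Let $D_i$ be the branch or solid torus which fills the third special point of $P_i$. Fix an integral class $\phi$ which is non-zero on the fiber of some piece.

\begin{proposition}\label{cycle}
Each $D_i$ is a branch with $b_1(D_i)=1$ and $\Delta(h_i,\lambda_{D_i})=1$. Pinching all the $D_i$ gives a torus bundle with monodromy $\Phi(m)=m+kl$, $\Phi(l)=l$, where $k$ is even, $\phi(l)=0$ and $\phi(m)\neq0$. For some $i$ we have $\phi(h_i)\ne0$.
\end{proposition}

\begin{proof}
The complement of $D_i$ carries the class $\tau$, which vanishes on $\partial D_i$. So $b_1(D_i)=1$ by Lemma~\ref{bend}(1). Every torus $T$ on the cycle is live, since otherwise a generic $e^{s\phi\bbi}$ on $Y\setminus T$ would violate Lemma~\ref{bend}(2).

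Fix $i$, and let $T_\pm$ be the two boundary tori of $P_i$ on the cycle. Denote by $c_+,c_-,c$ the curves $c_j$ corresponding to $T_+,T_-,\partial D_i$. Let $\lambda_\pm$ be the slope on $T_\pm$ killed by $\phi$, and put
$$\Delta_\pm=\Delta(h_i,\lambda_\pm),\qquad \Delta_0=\Delta(h_i,\lambda_{D_i}).$$

We claim that $\gcd(\Delta_0,\Delta_+)=1$. If not, choose $\zeta=e^{\theta\bbi}\ne1$ with $\zeta^{\Delta_0}=\zeta^{\Delta_+}=1$, and define
$$\eta(h_i)=\eta(c_-)=1,\qquad \eta(c_+)=\zeta,\qquad \eta(c)=\zeta^{-1}.$$
This character kills $\lambda_{D_i}$, so it extends over $D_i$. It is trivial on $T_-$, so it extends trivially over the rest of $Y\setminus T_+$. On the copy of $T_+$ lying in $P_i$ it is non-trivial and kills $\lambda_+$, so it equals $e^{-2s\phi\bbi}$ there for some $s$. Then $\eta\, e^{s\phi\bbi}$ restricts to $e^{-s\phi\bbi}$ and $e^{s\phi\bbi}$ on the two copies of $T_+$, and these are non-central. This contradicts Lemma~\ref{bend}(2) and proves the claim. Likewise $\gcd(\Delta_0,\Delta_-)=1$.

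If $\phi(h_i)=0$, then $\Delta_\pm=0$, and so $\Delta_0=1$. Otherwise the fractions $\phi(c_\pm)/\phi(h_i)$ and $\phi(c)/\phi(h_i)$ have sum zero, and their reduced denominators are $\Delta_\pm$ and $\Delta_0$. Then $\Delta_0$ divides $\lcm(\Delta_+,\Delta_-)$, and again $\Delta_0=1$. In particular $D_i$ is not the solid torus of a cone point, and pinching it turns $P_i$ into $T^2\times[0,1]$.

The pinched manifold is thus a torus bundle. Its monodromy preserves the non-zero restriction of $\phi$, so it has the stated form for some $k$. If $k$ were odd, the non-central character with $\xi(l)=-1$ and $\xi(m)=\bbi$ would satisfy $\xi\circ\Phi=\xi^{-1}$, contradicting Lemma~\ref{bend}(2).

Finally, suppose that every $\phi(h_i)$ is zero. Then $\phi$ vanishes on each $\partial D_i$, and hence on each $D_i$. So it vanishes on all fibers, contrary to its choice.
\end{proof}

Note that if $\phi(h_i)\ne0$ and the other branches are pinched, then the complement of $D_i$ becomes $C(k,h_i)$, and its curve $\lambda$ is $\lambda_{D_i}$.

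\section{The live pieces}\label{live}

We now treat the two cases together.
\begin{itemize}
\item In the tree case, set $R=Y$ and let $\phi$ generate $H^1(Y;\ZZ)$.
\item In the cycle case, set $R=D_i$ for any one $i$ with $\phi(h_i)\ne0$. Rescale $\phi\in H^1(Y;\RR)$ so that its restriction generates $H^1(R;\ZZ)$.
\end{itemize}
In this section live tori and live pieces are understood to lie in $R$, and $\partial R$ is included among the tori. All these tori separate $Y$. Since $b_1(R)=1$, the live pieces and live tori form a subtree. On a live torus, $\lambda$ denotes the slope killed by $\phi$. It is the rational longitude of both sides.

\subsection{Every live torus carries all of $\phi$}

\begin{proposition}\label{primitive}
If $T$ is a live torus, then $\phi(\pi_1T)=\ZZ$.
\end{proposition}

\begin{proof}
For a connected submanifold $X\subset R$, define $d(X)\ge 0$ by $\phi(\pi_1X)=d(X)\ZZ$.

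\emph{The tree case.} Let $L$ be a live leaf with complement $M$, and put $n=d(\partial L)$. Then $d(L)$ and $d(M)$ are coprime, and $b_1(M)=1$. By (F2), every character of $\partial L$ with $\lambda=e^{\pm 2\pi d(M)\bbi/n}$ extends to $M$. By Lemma~\ref{open}, $L$ has an irreducible representation with $\lambda=e^{\pm t\bbi}$ for each $t\in(0,2\pi d(L)/n)$. Since these cannot be glued, $d(L)\le d(M)$.

By Lemma~\ref{liveleaf}, $M$ contains a live leaf $L'$. Its complement $M'$ contains $L$, so
$$d(L)\le d(M)\le d(L')\le d(M')\le d(L).$$
Hence $d(L)=d(M)=1$.

Each side of $T$ contains a live leaf, so $\phi$ maps each side onto $\ZZ$. If $d(T)\ge2$, then the character $e^{\pi\phi\bbi/d(T)}$ is central on $T$ and non-central on both sides. This contradicts Lemma~\ref{bend}(1).

\emph{The cycle case.} Let $M\subset R$ be the branch bounded by $T$. The character $e^{(\pi\phi/d(T)+\theta\tau)\bbi}$ is central on $T$, and for generic $\theta$ it is non-central on $Y\setminus M$. So it is central on $M$, which means that $d(M)=d(T)$. By Lemma~\ref{liveleaf}, it now suffices to prove that $d(L)=1$ for every live leaf $L$.

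This is clear if $L=R$. Otherwise put $n=d(L)=d(\partial L)$, and let $M'$ be the complement of $L$ after pinching $Y\setminus R$. Then $b_1(M')=1$. The divisibility of $\phi$ on $M'$ divides $n$ and is coprime to $d(L)=n$, so it is $1$. By (F2), every character with $\lambda=e^{\pm2\pi\bbi/n}$ extends to $M'$. On the other hand, $\lambda$ is null-homologous in $L$. If $n\ge2$, Lemma~\ref{open} provides an irreducible representation of $L$ with such a $\lambda$. The pinched manifold is $SU(2)$-abelian, so $n=1$.
\end{proof}

Each live torus therefore has a basis $\mu,\lambda$ with $\phi(\mu)=\pm1$.

\subsection{Horizontal pieces}

\begin{lemma}\label{horizontal}
A horizontal piece is of one of the following three types.
\begin{itemize}
\item \emph{Product type.} It has three holes, and $\Delta(h,\lambda)=1$ at each.
\item \emph{Type $A$ or type $B$.} It has generators $h,x_1,x_2,x_3$ with $x_1x_2x_3=h$, and orders $(p_1,p_2,p_3)=(3,3,3)$ or $(4,2,4)$, respectively. At a cone point, $x_j^{p_j}=h$. At a hole, $p_j\ne 2$, and $\mu=x_j$ and $\lambda=hx_j^{-p_j}$.
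\end{itemize}
\end{lemma}

\begin{proof}
Put $N=|\phi(h)|$. The orders of the cone points divide $N$, and by Proposition~\ref{primitive} we have $\Delta(h,\lambda)=N$ at each hole. If $N=1$, the piece is of product type.

If $N\ge2$, pinch all components of the complement. This gives an $SU(2)$-abelian Seifert fibered space over a sphere with three cone points, in which each former hole has order $N$. By Theorem~\ref{SZthm} the orders are $(3,3,3)$ with $N=3$, or $(4,2,4)$ with $N=4$.

The fractions $\phi(c_j)/\phi(h)$ have reduced denominators $p_j$ and sum to zero. After possibly inverting $h$, they are therefore congruent to $1/p_j$ modulo $1$. Multiply each $c_j$ by a power of $h$ to obtain $x_j$ with $\phi(x_j)=\phi(h)/p_j$. Since $\sum 1/p_j=1$, the stated relations follow.
\end{proof}

Pinching the complement of a piece of type $A$ or $B$ at all holes but one turns the piece into the manifold $A$ or $B$ of~\eqref{AB}. Pinching at one hole of a product piece turns it into $T^2\times[0,1]$.

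\begin{definition}
The \emph{blocks} are the pieces of type $A$ and $B$ in $R$, together with, in the cycle case, the manifold $Y\setminus R$. The last is said to be of \emph{type $C$}. Two blocks are \emph{adjacent} if the path between them passes through no other block.
\end{definition}

Every live leaf is a block.

\begin{lemma}\label{onlyone}
At most one block is not of type $B$.
\end{lemma}
\begin{proof}
Suppose there are two, and let $T$ be a live torus between them. By Lemma~\ref{bend}(1), it suffices to find on each side of $T$ a non-central character which is trivial on $T$. On a side containing a block of type $C$, use $e^{\theta\tau\bbi}$.

On a block of type $A$, define $\eta(h)=\eta(x_3)=1$ and $\eta(x_1)=\eta(x_2)^{-1}=e^{2\pi\bbi/3}$. This kills $\lambda$ at every hole. By (F1) it extends to $Y$, and on each component of the complement of the block it has the form $e^{s\phi\bbi}$. So $\eta\,e^{-s\phi\bbi}$ is trivial on $T$ for a suitable $s$. It is non-central, because $x_1x_2^{-1}\in\ker\phi$ is sent to an element of order three.
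\end{proof}

\subsection{There are no vertical pieces}

\begin{proposition}\label{novertical}
There is no vertical piece, and no two blocks of type $B$ are adjacent.
\end{proposition}

\begin{proof}
Let $V$ be a vertical piece. Choose two of its live boundary tori. On these, $\lambda$ is the fiber $h$. Let $D$ be the knot manifold, possibly a solid torus, which fills the third special point. Let $D(h)$ be its Dehn filling along $h$.

\emph{Step 1: every representation of $D(h)$ is central.} Suppose one is not. Extend it over $V$ with $h=1$, choosing the value of $c_j$ on one of the two live tori so that it does not commute with the image. Then extend over the rest of $Y$ by (F1). The result is irreducible, a contradiction.

Consequently $H_1(D(h))$ is an elementary abelian 2-group. It follows that $b_1(D)=1$, that $D$ is not live, and that $D$ does not contain the cycle. By (F2), the product of $\Delta(h,\lambda_D)$ and the order of $\lambda_D$ in $H_1(D)$ is $1$ or $2$. This leaves two possibilities.
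\begin{itemize}
\item $V$ is \emph{odd}: $\Delta(h,\lambda_D)=2$. By (F1), $D$ has a representation in which $h=-1$ and the curve $c_j$ on $\partial D$ is traceless.
\item $V$ is \emph{even}: $\Delta(h,\lambda_D)=1$ and $2\lambda_D=0$ in $H_1(D)$. Then $D$ is a branch, and pinching it turns $V$ into $T^2\times[0,1]$.
\end{itemize}

\emph{Step 2: reduction to two blocks.} By Lemma~\ref{liveleaf}, every vertical piece lies between two adjacent blocks. So it suffices to consider an arbitrary pair of adjacent blocks, and to show that they are not both of type $B$ and that no vertical piece lies between them. By Lemma~\ref{onlyone}, one of the two has type $B$.

Keep the two blocks, the path between them, and the manifolds $D$ attached to the vertical pieces on this path. Pinch at all other holes. If one block has type $C$, also pinch the other branches attached to the cycle. We obtain an $SU(2)$-abelian manifold in which $B$ is joined, through a chain of vertical pieces, to a manifold $E$ which is $A$, $B$ or $C(k,h_i)$.

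\emph{Step 3: no piece in the chain is odd.} Suppose one is, and pinch away the even ones. By Lemmas~\ref{ABarcs} and~\ref{Carcs}, $E$ has a representation with $\lambda=-1$. We extend it along the chain, keeping $\lambda=-1$. Crossing an odd piece multiplies $\mu$, up to sign, by a traceless element which we are free to choose. Choose it perpendicular to $\Ima\mu$. Then the new $\mu$ is traceless.

We arrive at $\partial B$ with $\lambda=-1$ and $\mu$ traceless. By Lemma~\ref{ABarcs} this extends irreducibly to $B$, a contradiction.

\emph{Step 4: no piece in the chain is even.} All pieces in the chain, if there are any, are now even. Pinching them all gives a manifold $B\cup E$ to which Proposition~\ref{gluing} applies. In particular $E\ne B$. Let $a_B,a_E$ be the functions which that proposition provides.

Suppose the chain contains a piece $V$, and pinch all the others. Apply Lemma~\ref{open} to the branch $D$ attached to $V$, and write
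$$\eta_t(h)=e^{-2\pi u(t)\bbi},\qquad \eta_t(\lambda_D)=e^{\pi w(t)\bbi},$$
with $u,w$ affine and $w(0)=0$. Since $\eta_\ell$ extends to a character of $D$ and $2\lambda_D=0$, the non-zero number $w(\ell)$ is an integer. By Step~1, $u(t)$ is not an integer for $0<t<\ell$. So we may assume that $0<u(t)<1$ for these $t$.

With a suitable orientation of $\lambda_D$, equation~\eqref{jump} shows that $\eta_t$ extends to a character of $V$ which is $[a_E(u(t)),u(t)]$ on $\partial E$ and $[a_E(u(t))+w(t),u(t)]$ on $\partial B$. Consider the continuous function
$$a_B(u(t))-a_E(u(t))-w(t).$$
The difference $a_B-a_E$ stays strictly between two consecutive integers on $[0,1]$, while $w$ runs from $0$ to a non-zero integer. So this function is an integer at some $t\in(0,\ell)$. For that $t$, the representations of $E$, $V$, $D$ and $B$ glue to an irreducible representation, a contradiction.
\end{proof}

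\section{Proof of Theorem~\ref{thmB}}\label{proofB}

By Proposition~\ref{novertical}, every live piece is horizontal. All boundary tori of a horizontal piece are live, so every piece of $R$ is horizontal.

There is no piece of product type. If there were, choose a nearest block beyond each of its three holes. These three blocks would be pairwise adjacent, and by Lemma~\ref{onlyone} two of them would have type $B$, contradicting Proposition~\ref{novertical}.

So every piece of $R$ is a block. There are at least two blocks, at most one is not of type $B$, and no two of type $B$ are adjacent. Hence there is one central block, of type $A$ or $C$, and all other blocks are copies of $B$ attached directly to it.

\subsection{The tree case}
The central block has type $A$. Suppose that copies of $B$ are attached at two of its holes, say at $x_1$ and $x_2$. Consider the character
$$x_1=x_2=h=\bbi,\qquad x_3=-\bbi .$$
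It satisfies $x_1x_2x_3=h$ and $hx_3^{-3}=1$. So it satisfies the relation at the third special point if that is a cone point, and it extends beyond it by (F1) if that is a hole. At the first two holes, $\lambda=-1$ and $\mu$ is traceless. By Lemma~\ref{ABarcs}, the character extends to an irreducible representation of $Y$, a contradiction.

Thus $Y=B\cup A$, and $Y\cong Y_1$ by Proposition~\ref{gluing}.

\subsection{The cycle case}
The central block is $Y\setminus R$, which has a single boundary torus, so $R=B$. Pinch the other branches. Proposition~\ref{gluing} then gives $k=0$.

Pinching all the branches therefore gives the 3-torus. Every real class on its fiber $T^2$ extends over the 3-torus, and hence over $Y$. So for each $i$ there is a choice of $\phi$ with $\phi(h_i)\ne0$, and the argument above applies to every branch. We conclude that each $D_i$ is a copy of $B$, attached so that its slope $\mu$ is $h_i$.

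Suppose that $r\ge2$, and pinch all branches except $D_1$ and $D_2$. We look for a character $\xi$ of $H=H_1(T^2)$ to place on the torus preceding $P_1$, and we take $z=-1$ in~\eqref{jump} at both $P_1$ and $P_2$. After one trip around the cycle, $\xi$ has become $\xi\sigma$, where
$$\sigma(\gamma)=(-1)^{(h_1+h_2)\cdot\gamma}.$$
We need $\xi\sigma=\xi^{\pm1}$, with $\xi(h_1)$ and $\xi(h_2)$ traceless.

If $h_1\cdot h_2$ is even, then $h_1\equiv h_2\bmod 2$, and so $\sigma=1$. The classes $h_1,h_2$ are either equal up to sign or linearly independent, so we can choose $\xi$ with $\xi(h_1),\xi(h_2)\in\{\pm\bbi\}$.

If $h_1\cdot h_2$ is odd, choose $\xi$ with $\xi^2=\sigma$. Then $\xi\sigma=\xi^{-1}$, and $\xi(h_j)^2=\sigma(h_j)=-1$ for $j=1,2$.

In both cases we obtain a representation of the complement of $D_1\cup D_2$ with $\lambda=-1$ and $\mu$ traceless on both boundary tori. It extends irreducibly over the two copies of $B$, a contradiction. Thus $r=1$, and $Y\cong Y_2$ by Proposition~\ref{gluing}. \qed

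\section{Context and implications}\label{context}

\subsection{Proof of Corollary~\ref{corC}}
Write $\pi_1(F)=\langle f,g'\rangle$, and let $\phi\in H^1(Y_2;\ZZ)$ be the primitive class with $\phi(\mu)=g-1$, $\phi(f)=1$ and $\phi(g')=0$. It is non-zero on the Seifert fibers of both $B$ and $F\times S^1$. So it is induced on each side by a fibration over the circle, whose fiber has Euler characteristic $-(g-1)$ and has boundary $g-1$ copies of $\lambda$. These fibrations glue to a fibration of $Y_2$. Its fiber is connected because $\phi$ is primitive, and it has genus $g$.

An irreducible representation of this fiber whose conjugacy class is fixed by the monodromy would extend to an irreducible representation of $Y_2$. By Theorem~\ref{thmA} there is none. \qed

\subsection{Vanishing Thurston norm}
There are infinitely many non-geometric $SU(2)$-abelian graph manifolds with $b_1>0$ and vanishing norm.

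\begin{example}\label{normzero}
Let $X_p$ be the exterior of the torus knot $T_{2,p}$, for odd $p\geq 3$. Glue it to $F\times S^1$, matching the meridian $\mu$ with the circle factor and the slope $2p$ with $\partial F$. The result has $b_1=2$. Every class vanishes on $X_p$ and on the circle factor, so the norm is zero.

Consider any representation. If $\mu$ is non-central, then $\pi_1(F)$ lies in its centralizer, so $\partial F$ is sent to $1$. The representation of $X_p$ then factors through the group $\ZZ/2*\ZZ/p$ of the $2p$-surgery. This has abelian image, since $-1$ is the only involution in $SU(2)$. So everything commutes with $\mu$. If $\mu$ is central, then $X_p$ is central and $\partial F$ is again sent to $1$, so the two generators of $\pi_1(F)$ commute. In both cases the image is abelian.
\end{example}

The example is built from an $SU(2)$-abelian Dehn surgery. This suggests that a classification in the case of vanishing norm would have to draw on the corresponding problem for rational homology spheres. We do not attempt it here.

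\end{document}
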